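\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Degrees that force a minimal generating Gr\"obner basis]{Degrees that force the toric ideal of a bipartite graph to be minimally generated by a Gr\"obner basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is an MG-graph if some Gr\"obner basis of its toric ideal is a minimal generating set. Garc\'ia-Marco, M\'arquez-Corbella and Tatakis proved that a bipartite graph is an MG-graph when its toric ideal is generated in a single degree. We find the optimal range of degrees: all bipartite graphs whose generators have degrees in $[a,b]$ are MG-graphs if and only if $b<\lfloor 3a/2\rfloor$. We also show that two degrees $a<b$ force the MG-property exactly when $a-1$ does not divide $b$, and we determine all infinite sets of degrees that force it. Finally, for each odd $\ell\ge5$ we construct a non-MG-graph whose chordless cycles all have length $\ell$, which answers a question of the same authors.
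\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph and let $I_G$ be its toric ideal over a field $\mathbb K$. Following \cite{GMT}, we call $G$ an \emph{MG-graph} if $I_G$ is minimally generated by a Gr\"obner basis with respect to some monomial order. We write $D(G)$ for the set of degrees of the minimal generators of $I_G$.

Ohsugi and Hibi \cite{OH1} proved that a bipartite graph with $D(G)=\{2\}$ is an MG-graph. This fails for nonbipartite graphs \cite{OH2,HNOS}. Bipartite graphs with a complete intersection toric ideal are also MG-graphs; see \cite{GRV} and \cite[Corollary 4.7]{GMT}. The work closest to ours is that of Garc\'ia-Marco, M\'arquez-Corbella and Tatakis \cite{GMT}. Their main theorem says that a bipartite graph with $D(G)=\{a\}$ is an MG-graph for every $a\geq 2$. They also checked by computer that the cube, which has $D(G)=\{2,3\}$, is not an MG-graph.

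The goal of this paper is to find out how far the hypothesis of a single degree can be relaxed. We say that a set $D\subseteq\{2,3,\ldots\}$ is an \emph{MG-set} if every bipartite graph $G$ with $D(G)\subseteq D$ is an MG-graph. Thus \cite[Theorem 1.1]{GMT} states that singletons are MG-sets, and we know of no earlier MG-set with two elements. Our main result determines the intervals that are MG-sets.

\begin{theorem}\label{thm:main}
Let $2\le a\le b$ be integers. If $b<\lfloor 3a/2\rfloor$, then every bipartite graph $G$ such that all minimal generators of $I_G$ have degree between $a$ and $b$ is an MG-graph. If $b\ge\lfloor 3a/2\rfloor$, then some such graph is not an MG-graph.
\end{theorem}

Degrees that are far apart can also force the MG-property, for arithmetic reasons. We obtain complete answers in two further cases.

\begin{theorem}\label{thm:two}
\begin{itemize}
\item[(a)] For $2\le a<b$, the set $\{a,b\}$ is an MG-set if and only if $a-1$ does not divide $b$.
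\item[(b)] An infinite set $D$ is an MG-set if and only if there is an integer $q\ge2$ such that $d\equiv1\pmod q$ for all $d\in D$.
\end{itemize}
\end{theorem}

In terms of cycles, the theorem of \cite{GMT} says that $G$ is an MG-graph if all its chordless cycles have the same even length $\ell$. This is false for $\ell=3$ \cite[Example 5.8]{GMT}, and it is asked in \cite[Section 6]{GMT} whether it holds for all $\ell\ge4$. The answer is negative in every remaining case.

\begin{theorem}\label{thm:odd}
For every odd $\ell\ge5$ there is a graph that is not an MG-graph and whose chordless cycles all have length $\ell$.
\end{theorem}

For degree at least $3$, the proof in \cite{GMT} cuts the graph along vertices and edges into pieces for which every monomial order works. Such a decomposition need not exist once two degrees occur. We use in addition cutsets made of an edge and a vertex. These are the $I$-cutsets that Aboulker, Radovanovi\'c, Trotignon and Vu\v skovi\'c \cite{ARTV} used to decompose propeller-free graphs. We show that the cutsets we need do not cross each other, and we read a reverse lexicographic order off a chordal graph in which they all become cliques.

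The paper is organized as follows. Section \ref{sec:basic} fixes the notation.

In Section \ref{sec:criterion} we give a condition on an ordering of the edges that implies the MG-property (Proposition \ref{pr:criterion}). In Section \ref{sec:propeller} we construct such an ordering for a class of propeller-free graphs (Theorem \ref{thm:structure}).

Section \ref{sec:non} provides bipartite graphs that are not MG-graphs. In Section \ref{sec:degrees} we combine these results to prove Theorems \ref{thm:main} and \ref{thm:two}.

Section \ref{sec:nonbip} deals with nonbipartite graphs and contains the proof of Theorem \ref{thm:odd}. Section \ref{sec:conclusion} lists what remains open.

\section{Basic notions on toric ideals of graphs}\label{sec:basic}

Let $R=\mathbb K[X_e : e\in E(G)]$ and let $\mathfrak m$ be the ideal generated by the variables. The toric ideal $I_G$ is the kernel of the map $R\to\mathbb K[t_v: v\in V(G)]$ given by $X_{uv}\mapsto t_ut_v$. We regard monomials of $R$ as multisets of edges. A \emph{fiber} is the set of all monomials that cover each vertex a prescribed number of times. Every reduced Gr\"obner basis of $I_G$ consists of differences of two monomials from the same fiber; see \cite{St}.

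We call a monomial order \emph{good} if the corresponding reduced Gr\"obner basis minimally generates $I_G$. Since $I_G$ is homogeneous, $G$ is an MG-graph if and only if it has a good order. For a good order, no element of the reduced Gr\"obner basis lies in $\mathfrak mI_G$.

An even cycle $c$ has two perfect matchings. Their difference is a binomial $B_c\in I_G$, defined up to sign. Given a monomial order, we say that an edge $e$ \emph{leads} $c$ if $X_e$ divides the initial term of $B_c$. The following facts are standard; see \cite[Proposition 2.1]{GMT}.

\begin{proposition}\label{pr:bases}
Let $G$ be bipartite. The binomials $B_c$ of the chordless cycles $c$ minimally generate $I_G$. Every element of a reduced Gr\"obner basis of $I_G$ is of the form $B_c$ for some cycle $c$.
\end{proposition}

Hence, for bipartite $G$, we have $d\in D(G)$ if and only if $G$ has a chordless cycle of length $2d$.

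The length of a path or cycle $P$ is denoted by $|P|$, and $P[x,y]$ is the subpath of a path $P$ between $x$ and $y$. A vertex set $S$ \emph{separates} two vertices, or two connected subgraphs, if they lie in different components of $G-S$. A \emph{$2$-clique sum} of two graphs is obtained from their disjoint union by identifying an edge of one with an edge of the other. Its chordless cycles are those of the two summands.

\section{A criterion for MG-graphs}\label{sec:criterion}

The following configuration controls both our positive and our negative results.

\begin{definition}
A \emph{hinged pair} consists of two chordless cycles $c_1,c_2$ whose common vertices are exactly the two ends of an edge $uv$, called the \emph{hinge}. The paths $P_i=c_i-\{u,v\}$ are its \emph{sides}. An edge of $G$ between $P_1$ and $P_2$ is a \emph{cross edge}. The pair is \emph{plain} if it has no cross edge.
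\end{definition}

In \cite[Proposition 4.6]{GMT}, the common edge of a $2$-clique sum is made the smallest variable of one summand. The next result applies this idea to all hinges at once.

\begin{proposition}\label{pr:criterion}
Let $G$ be a bipartite graph with a linear order on its edges. Suppose that whenever the hinge of a hinged pair $(c_1,c_2)$ precedes all its cross edges, it is the first edge of $c_1$ or of $c_2$. Then the degree reverse lexicographic order in which earlier edges give smaller variables is good.
\end{proposition}

\begin{proof}
We claim that if a cycle $c$ has chords, then its first chord $f$ is the first edge of one of the two cycles $c_1,c_2$ into which $f$ splits $c$. Let $c$ be a shortest counterexample, and choose edges $e_i$ of $c_i$ that precede $f$.

Suppose that $c_1$ has chords, and let $g$ be the first one. It is also a chord of $c$, so it comes after $f$. By minimality, $g$ is the first edge of one of the two cycles into which it splits $c_1$, say $c'$. Then $c'$ contains neither $f$ nor $e_1$. Replace the subpath $c'-g$ of $c$ by the edge $g$. The resulting cycle is shorter, all its chords are chords of $c$, and it still has the chord $f$ with $e_1$ on one side and $e_2$ on the other. This contradicts the choice of $c$. Hence $c_1$, and likewise $c_2$, is chordless. So $(c_1,c_2)$ is a hinged pair. Its cross edges are chords of $c$ and come after $f$, which contradicts the hypothesis. The claim follows.

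Now suppose that $B_c$ belongs to the reduced Gr\"obner basis and that $c$ has a chord. By the claim we may assume that $f$ is the first edge of $c_1$. The initial term of $B_{c_1}$ is then the perfect matching of $c_1$ that avoids $f$. It properly divides a term of $B_c$, which is impossible in a reduced Gr\"obner basis. We conclude by Proposition \ref{pr:bases}.
\end{proof}

We shall obtain the order on the edges from an order on the vertices. The next lemma combines two classical facts: chordal graphs have perfect elimination orders \cite{FG}, and minimal chordal completions respect clique cutsets (see \cite{Ta}).

\begin{lemma}\label{lm:order}
The vertices of any graph $\Gamma$ can be ordered so that the following holds. If $S$ is a clique, $Z_1,Z_2$ are distinct components of $\Gamma-S$, and $s\in S$ has a neighbor in each of them, then $s$ precedes all vertices of $Z_1$ or all vertices of $Z_2$.
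\end{lemma}

\begin{proof}
Let $\Gamma'$ be a chordal graph on $V(\Gamma)$ that contains $\Gamma$ and has as few edges as possible. By \cite{FG}, we can order the vertices so that the earlier neighbors in $\Gamma'$ of each vertex form a clique of $\Gamma'$.

The graphs $\Gamma'[Z\cup S]$, where $Z$ runs over the components of $\Gamma-S$, are chordal and meet in the clique $S$. Their union is therefore chordal. It contains $\Gamma$, so it equals $\Gamma'$. Thus $\Gamma'$ has no edge between $Z_1$ and $Z_2$.

Suppose that $z_1\in Z_1$ and $z_2\in Z_2$ both precede $s$. Shortest paths from $z_i$ to $s$ in $\Gamma'[Z_i\cup\{s\}]$ together form an induced path of $\Gamma'$. The latest vertex of this path is an inner vertex, so it has two nonadjacent earlier neighbors, a contradiction.
\end{proof}

\section{Propeller-free MG-graphs}\label{sec:propeller}

As in \cite{ARTV}, a graph is \emph{propeller-free} if no vertex outside a chordless cycle has two or more neighbors on that cycle.

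\begin{definition}
Consider a hinged pair with hinge $uv$ and sides $P_1,P_2$. A \emph{link} is a path $Q$ in $G-\{u,v\}$ from a vertex $x\in P_1$ to a vertex $y\in P_2$, with no inner vertex in $P_1\cup P_2$, such that the tree $P_1\cup Q\cup P_2$ is an induced subgraph of $G$.
\end{definition}

If a pair has exactly one cross edge, this edge is a link. A link of a plain pair has at least one inner vertex. This section is devoted to the following result.

\begin{theorem}\label{thm:structure}
Let $G$ be a propeller-free bipartite graph in which every plain pair has at most one link. Then some degree reverse lexicographic order is good. In particular, $G$ is an MG-graph.
\end{theorem}

The proof uses three lemmas.

\begin{lemma}\label{lm:links}
Let $(c_1,c_2)$ be a hinged pair with hinge $uv$ in a propeller-free bipartite graph $G$.
\begin{itemize}
\item[(a)] If the pair is plain, then every path of $G-\{u,v\}$ that meets both sides contains all inner vertices of some link.
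\item[(b)] Neither $u$ nor $v$ has a neighbor on a link.
\item[(c)] If the pair has at least two cross edges, then some plain pair of $G$ has at least two links.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a shortest path from $P_1$ to $P_2$ whose inner vertices lie on the given path. Its inner vertices induce a path. Only the first of them has a neighbor in $P_1$, and only the last has a neighbor in $P_2$. These neighbors are unique because $G$ is propeller-free. So we have found a link.

(b) Let $Q$ be a link. Let $T$ be the path of the tree $P_1\cup Q\cup P_2$ that joins the neighbor of $u$ in $P_1$ to the neighbor of $u$ in $P_2$. It is induced and contains $Q$. Suppose that $v$ has a neighbor $w$ on $T$. As $G$ has no triangles, $w$ lies strictly between two consecutive neighbors of $u$ on $T$. The subpath between them forms a chordless cycle with $u$, and $v$ has the two neighbors $u,w$ on it. This is a contradiction. The argument for $u$ is symmetric.

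(c) A vertex of $P_1$ has at most one neighbor on $c_2$, and a vertex of $P_2$ has at most one on $c_1$. So the cross edges are pairwise disjoint and avoid the ends of both sides. Let $x_1y_1$ and $x_2y_2$ be the first two cross edges met along $P_1$, starting from the neighbor of $u$, where $x_i\in P_1$.

Let $c_1'$ be the cycle formed by these two edges, $P_1[x_1,x_2]$ and $P_2[y_1,y_2]$. Let $c_2'$ be formed by $x_1y_1$, the path of $c_1$ from $x_1$ to $u$ that avoids $x_2$, and the path of $c_2$ from $y_1$ to $u$ that avoids $y_2$. No other cross edge has its end in $P_1$ on these cycles, and neither $u$ nor $v$ has a neighbor on $c_1'$. It follows that $(c_1',c_2')$ is a plain pair with hinge $x_1y_1$.

Each of the paths $c_1-x_1$ and $c_2-y_1$ meets both sides of this pair, and they share only $u$ and $v$. By (a) the pair has a link, and if it had only one, its inner vertices would lie in $\{u,v\}$. But one of these inner vertices has a neighbor on $c_1'$, a contradiction.
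\end{proof}

Let $Q$ be a link from $x$ to $y$ in a propeller-free bipartite graph. By part (b), the graph $F=c_1\cup c_2\cup Q$ is an induced subdivision of $K_4$ with branch vertices $u,v,x,y$. It consists of the edge $uv$, the path $Q$, and four paths $A_{ux},A_{vx},A_{uy},A_{vy}$ of length at least $2$, indexed by their ends. We call them the \emph{arcs}. If their lengths are $p,\bar p,r,\bar r$ respectively, and $t=|Q|$, then the four cycles of $F$ through $Q$ are chordless and have lengths
\begin{equation}\label{eq:four}
p+r+t,\qquad \bar p+\bar r+t,\qquad p+\bar r+t+1,\qquad \bar p+r+t+1 .
\end{equation}

We call a vertex set \emph{thin} if it does not contain three pairwise nonadjacent vertices.

\begin{lemma}\label{lm:thin}
In the situation above, no thin set separates a vertex of $\{u,v\}$ from a vertex of $\{x,y\}$.
\end{lemma}

\begin{proof}
By symmetry, consider $u$ and $x$. They are joined by the three paths $A_{ux}$, $uv\cup A_{vx}$ and $A_{uy}\cup Q$. The interiors of these paths are disjoint and have no edges between them. A separating set must meet all three interiors.
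\end{proof}

For the rest of this section, $G$ satisfies the hypotheses of Theorem \ref{thm:structure}. By Lemma \ref{lm:links}(c), each hinged pair is of one of the following types. We attach to it a thin set $K$, its \emph{core}.

\begin{itemize}
\item \emph{Type 0:} the pair is plain and has no link. We put $K=\{u,v\}$. By Lemma \ref{lm:links}(a), $K$ separates the sides.
\item \emph{Type 1:} the pair is plain and has a unique link $Q$, from $x$ to $y$. By Lemma \ref{lm:links}(a),
\begin{equation}\label{eq:cut}
\{u,v,q\}\text{ separates the sides, for every inner vertex $q$ of $Q$.}
\end{equation}
Hence this set also separates the two components of $Q-q$. We put $K=\{u,v,z\}$, where $z$ is the neighbor of $x$ on $Q$.
\item \emph{Type 2:} the pair has exactly one cross edge $xy$. We put $K=\{u,v,x,y\}$.
\end{itemize}

\begin{lemma}\label{lm:full}
If $K$ is the core of a pair of type 2, then for each component $Z$ of $G-K$ some vertex of $K$ has no neighbor in $Z$.
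\end{lemma}

\begin{proof}
Here $F$ consists of the edges $uv$, $xy$ and the four arcs. The two edges play symmetric roles, since $F$ also comes from a pair with hinge $xy$ and cross edge $uv$. Any two vertices of $F$ lie on a common chordless cycle, so a vertex outside $F$ has at most one neighbor in $F$.

For a vertex $w\notin K$ we define $\sigma(w)\subseteq K$ as follows. If $w$ is an inner vertex of an arc, or is adjacent to one, then $\sigma(w)$ consists of the two ends of that arc. If $w\notin F$ is adjacent to $k\in K$, then $\sigma(w)=\{k\}$. Otherwise $\sigma(w)=\emptyset$. Put $\sigma(W)=\bigcup_{w\in W}\sigma(w)$. Suppose that every vertex of $K$ has a neighbor in $Z$. Then $\sigma(Z)=K$.

\smallskip
\noindent\emph{Claim:} No connected set $W\subseteq Z$ has $|\sigma(W)|=3$.

Otherwise we may assume that $\sigma(W)=\{u,v,x\}$. Add to $W$ the interior of each arc whose interior meets $W$ or has a neighbor in $W$. The set $W$ remains connected and contained in $Z$, and $\sigma(W)$ does not change. Now $u$, $v$ and $x$ have neighbors in $W$. Since $y\notin\sigma(W)$, the set $W$ is disjoint from $P_2$ and has no neighbor in it.

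A shortest path from $u$ to $v$ with nonempty interior in $W$ forms a chordless cycle $c$ with $uv$, and $(c,c_2)$ is a plain pair. Its sides are joined by a path inside $W\cup\{x,y\}$. So it has a link with inner vertices in $W\cup\{x\}$. The last inner vertex has a neighbor in $P_2$, and hence it is $x$. By \eqref{eq:cut}, $\{u,v,x\}$ separates the sides of $(c,c_2)$. But the connected set $Z\cup\{y\}$ meets both sides. This proves the claim.

\smallskip
Now let $W\subseteq Z$ be a minimal connected set with $\sigma(W)=K$. It has at least two vertices, so it has distinct vertices $w,w'$ such that $W-w$ and $W-w'$ are connected. By minimality and the claim, $|\sigma(W-w)|\le2$. Thus $\sigma(w)$ and $\sigma(W-w)$ are complementary $2$-subsets of $K$, and the same holds for $w'$. We may therefore assume that $\sigma(w)=\{u,x\}$ and $\sigma(w')=\{v,y\}$, while $\sigma$ is empty on the other vertices of $W$. By minimality, $W$ is an induced path from $w$ to $w'$.

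If $w$ were on $A_{ux}$, its neighbor in $W$ would have the same value of $\sigma$. So $w\notin F$, and similarly $w'\notin F$. Hence $W$ is disjoint from $F$, and the only edges between them are $w\alpha$ and $w'\beta$, for some inner vertices $\alpha$ of $A_{ux}$ and $\beta$ of $A_{vy}$. Let $L$ be the path from $\alpha$ to $\beta$ through $W$.

The cycle $A_{ux}[u,\alpha]\cup L\cup A_{vy}[\beta,y]\cup A_{uy}$ is chordless and contains the neighbor $y$ of $x$. Thus $x$ is not adjacent to $\alpha$. Similarly, $y$ is not adjacent to $\beta$. It follows that the paths
\[A_{ux}[u,\alpha]\cup L\cup A_{vy}[\beta,v]\qquad\text{and}\qquad A_{uy}\cup yx\cup A_{vx},\]
each closed up by $uv$, form a plain pair. It has the two links $A_{ux}[\alpha,x]$ and $A_{vy}[\beta,y]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $\Gamma$ be obtained from $G$ by making the core of every hinged pair a clique. The words adjacent, thin and separates still refer to $G$.

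\smallskip
\noindent\emph{Claim:} If $S$ is a subset of a core $K'$, then $G-S$ and $\Gamma-S$ have the same components.

Suppose that $S$ separates the ends of an edge of $\Gamma$. Since $S$ is thin, Lemma \ref{lm:thin} shows that this edge does not come from a core of type 2. So we may assume that it is $uz$, where $K=\{u,v,z\}$ is the core of a pair of type 1 with link $Q$ from $x$ to $y$.

The vertex $x$ is adjacent to $z$, and $S$ does not separate $u$ from $x$. Hence $x\in S$. Likewise, $S$ does not separate $u$ from $y$, so it contains a vertex $s\neq z$ of $Q[z,y]$. By \eqref{eq:cut}, the thin set $K$ separates the two vertices $x,s$ of $K'$. As before, $K'$ must then be of type 1. Using primes for its data, we may assume that $\{x,s\}=\{u',z'\}$. The argument that gave $x\in S$ now gives $x'\in K$.

The vertex $x'$ is adjacent to $z'$, which lies on $Q$. By Lemma \ref{lm:links}(b), $x'\notin\{u,v\}$, and so $x'=z$. Thus $u'$ and $x'$ both lie on $Q$. They are distinct and nonadjacent, so some vertex $q$ of $Q$ lies strictly between them. By \eqref{eq:cut}, the thin set $\{u,v,q\}$ separates $u'$ from $x'$. This contradicts Lemma \ref{lm:thin} and proves the claim.

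\smallskip
Order the vertices by applying Lemma \ref{lm:order} to $\Gamma$. Order the edges of $G$ according to their later ends, breaking ties arbitrarily. We check the hypothesis of Proposition \ref{pr:criterion}. Consider a hinged pair with core $K$ whose hinge $uv$ precedes its cross edges. It suffices to find a side $P_i$ all of whose vertices come after $u$ and $v$, because $uv$ is then the first edge of $c_i$.

\emph{Types 0 and 1.} By the claim, the sides lie in different components of $\Gamma-K$. Apply Lemma \ref{lm:order} to $S=K$, taking for $s$ the later of $u$ and $v$.

\emph{Type 2.} Since $uv$ precedes $xy$, we may assume that $y$ is the last vertex of $K$. Let $w\ne y$ be a vertex of $P_2$, and let $Z$ be its component in $G-K$. Then $y$ has a neighbor in $Z$, and by Lemma \ref{lm:full} some $k\in K$ has none. Put $S=K\setminus\{k\}$. Then $Z$ is a component of $G-S$, hence of $\Gamma-S$, and $k$ lies in another component. Since $yk$ is an edge of $\Gamma$ and $y$ does not precede $k$, Lemma \ref{lm:order} shows that $y$ precedes $w$. So all of $P_2$ comes after $u$ and $v$.
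\end{proof}

\section{Non-MG-graphs}\label{sec:non}

All our counterexamples rest on one observation, which is valid for every graph.

\begin{lemma}\label{lm:fiber}
Suppose that a fiber consists of exactly three monomials $m_0,m_1,m_2$, that $m_1$ and $m_2$ are coprime, and that $m_0$ shares a variable with each of them. Then $m_0$ is not the largest of the three in any good order.
\end{lemma}

\begin{proof}
Suppose that $m_0\succ m_1\succ m_2$. Some element of the reduced Gr\"obner basis reduces $m_1$ to a smaller monomial of the fiber, that is, to $m_2$. As $m_1$ and $m_2$ are coprime, this element is $m_1-m_2$. But $m_1-m_2=(m_1-m_0)+(m_0-m_2)\in\mathfrak mI_G$.
\end{proof}

We call an even cycle \emph{rigid} if the subgraph induced by its vertices has only two perfect matchings. Chordless even cycles are rigid. So is an even cycle whose only chord splits it into two odd cycles.

\begin{lemma}\label{lm:lead}
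Let $c_1,c_2$ be rigid cycles with a common edge $uv$. Suppose that the paths $c_i-\{u,v\}$ are disjoint and have no edge between them. Then, in a good order, $uv$ does not lead both cycles.
\end{lemma}

\begin{proof}
The perfect matchings of the subgraph induced by $V(c_1)\cup V(c_2)$ form a fiber. By parity, such a matching either contains $uv$ or matches $u$ and $v$ into the same path $c_i-\{u,v\}$. By rigidity there are exactly three of them: one matching $m_0$ containing $uv$, and the matchings $m_i$ obtained from $m_0$ by switching along $c_i$. They satisfy the hypotheses of Lemma \ref{lm:fiber}, and $m_0\succ m_i$ if and only if $uv$ leads $c_i$.
\end{proof}

\begin{proposition}\label{pr:ring}
Let $H$ be a bipartite graph with chordless cycles $c_1,\ldots,c_n$ and edges $e_0,e_1,\ldots,e_n=e_0$ such that
\begin{itemize}
\item $e_{i-1}$ and $e_i$ lie in different perfect matchings of $c_i$, for $1\le i\le n$, and
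\item $(c_i,c_{i+1})$ is a plain pair with hinge $e_i$, for $1\le i<n$.
\end{itemize}
Then the $2$-clique sum $G$ of two copies of $H$ along $e_0$ is not an MG-graph. In particular, no MG-set contains $D(H)$.
\end{proposition}

\begin{proof}
Suppose that $G$ has a good order, and consider one copy of $H$. If $e_0$ does not lead $c_1$, then $e_1$ does. By Lemma \ref{lm:lead}, $e_1$ does not lead $c_2$, so $e_2$ does. Continuing, we find that $e_n=e_0$ leads $c_n$. Thus $e_0$ leads a chordless cycle in each copy, contrary to Lemma \ref{lm:lead}. Finally, $G$ is bipartite and $D(G)=D(H)$.
\end{proof}

We apply this to three families of graphs. Each is planar with all faces even, and hence bipartite.

\begin{example}\label{ex:wheel}
Let $d=\sum_{i=1}^n(d_i-1)$, with $n\ge3$ and all $d_i\ge2$. Divide a cycle of length $2d$ into consecutive paths of lengths $2d_i-2$, and join their ends to a new vertex by $n$ spokes. The chordless cycles of this graph $H$ are the original cycle and the $n$ cycles between consecutive spokes. So $D(H)=\{d,d_1,\ldots,d_n\}$. These $n$ cycles and the spokes satisfy the hypotheses of Proposition \ref{pr:ring}.
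\end{example}

\begin{example}\label{ex:K4}
Let $d=(d_1-1)+(d_2-1)$, with $d_1\ge2$ and $d_2\ge3$. Let $H$ be the subdivision of the complete graph on $\{u,v,x,y\}$ in which
\[uv,\quad vx,\quad ux,\quad uy,\quad xy,\quad vy\]
become paths of lengths $1,\ 1,\ 2d_1-2,\ d_2-1,\ d_2-1,\ d_2$. We name its cycles by their branch vertices. The cycle $uvx$ has length $2d_1$, and $uxy$ has length $2d$. The cycles $uvy$, $vxy$ and $uvxy$ have length $2d_2$. The two remaining cycles have a chord. So $D(H)=\{d,d_1,d_2\}$. Proposition \ref{pr:ring} applies to the cycles $uvy$, $uvx$, $vxy$, with $e_1=uv$, $e_2=vx$, and $e_0$ the third edge at $v$.
\end{example}

\begin{example}\label{ex:prism}
Let $s,s'\ge2$ be even. Start with two triangles joined by three disjoint edges, the rungs. Replace each edge of the first triangle by a path of length $s$, and each edge of the second by a path of length $s'$. A cycle of the resulting graph $H$ uses no rung or two rungs, and a cycle through all six branch vertices has the third rung as a chord. So the chordless cycles have lengths
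\[s+s'+2,\qquad 3s,\qquad 3s',\qquad 2s+s'+2,\qquad s+2s'+2 .\]
The three subdivided quadrilaterals and the rungs satisfy the hypotheses of Proposition \ref{pr:ring}.
\end{example}

\section{Toric ideals of graphs generated in several degrees}\label{sec:degrees}

We can now prove the main result. The bound on the degrees is used to show that two different links would enclose too short a cycle.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $b<\lfloor 3a/2\rfloor$, that is, $2b\le3a-2$. Let $G$ be bipartite with $D(G)\subseteq[a,b]$. If $a=2$, then $b=2$ and $G$ is an MG-graph by \cite{OH1}. Let $a\ge3$. Every cycle of $G$ has length at least $2a$, and every chordless cycle has length at most $3a-2$. We check the hypotheses of Theorem \ref{thm:structure}.

If a vertex outside a chordless cycle had two neighbors on it, both paths of the cycle between them would have length at least $2a-2$. Since $4a-4>3a-2$, the graph $G$ is propeller-free.

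Let $Q$ and $Q'$ be links of a plain pair $(c_1,c_2)$. We use the notation of \eqref{eq:four}, with primes for $Q'$, and assume that $p\le p'$. Note that $p+\bar p=p'+\bar p'=|c_1|-1$ and $r+\bar r=r'+\bar r'=|c_2|-1$. Put
\[\lambda=(p'-p)+|r'-r|+t+t'.\]
If $r\le r'$, then
\[(p'+r'+t')+(\bar p+\bar r+t)=|c_1|+|c_2|-2+\lambda .\]
If $r>r'$, then
\[(p'+\bar r'+t'+1)+(\bar p+r+t+1)=|c_1|+|c_2|+\lambda .\]
By \eqref{eq:four}, each left-hand side is the sum of the lengths of two chordless cycles. In both cases we get
\[\lambda\le 2(3a-2)-(4a-2)=2a-2 .\]
The graph $Q\cup Q'\cup P_1[x,x']\cup P_2[y,y']$ has at most $\lambda<2a$ edges, so it has no cycle. Therefore the two paths $Q$ and $P_1[x,x']\cup Q'\cup P_2[y',y]$ from $x$ to $y$ coincide. As $Q$ meets the sides only in its ends, $Q=Q'$. By Theorem \ref{thm:structure}, $G$ is an MG-graph.

For the second statement it suffices to treat $b=\lfloor3a/2\rfloor$. By Proposition \ref{pr:ring}, we only need a graph $H$ from Section \ref{sec:non} with $D(H)\subseteq[a,b]$.
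\begin{itemize}
\item If $a$ is odd, take Example \ref{ex:prism} with $s=s'=a-1$. The chordless cycles have lengths $2a$, $3a-3$ and $3a-1$.
\item If $a\ge6$ is even, take Example \ref{ex:prism} with $s=a$ and $s'=a-2$. The lengths are $2a$, $3a-6$, $3a-2$ and $3a$.
\item If $a=2$ or $a=4$, take Example \ref{ex:K4} with $(d_1,d_2)=(2,3)$ or $(4,4)$. Then $D(H)=\{2,3\}$ or $\{4,6\}$, respectively.\qedhere
\end{itemize}
\end{proof}

For general sets of degrees we have the following criterion. We write $D+D=\{d+d':d,d'\in D\}$.

\begin{theorem}\label{thm:arith}
Let $D\subseteq\{2,3,\ldots\}$ with $D\ne\{2\}$, and consider the condition
\begin{equation}\tag{$*$}
(d_1-1)+\cdots+(d_n-1)\notin D\quad\text{for all } n\ge2\text{ and } d_1,\ldots,d_n\in D .
\end{equation}
If $D$ is an MG-set, then $(*)$ holds. The converse is true whenever $D+D$ does not contain two consecutive integers.
\end{theorem}

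\begin{proof}
Suppose that $(*)$ fails for $d_1\le\cdots\le d_n$. If $n\ge3$, we use Example \ref{ex:wheel}. If $n=2$ and $d_2\ge3$, we use Example \ref{ex:K4}. In the remaining case $2\in D$. Then $D$ also contains some $d\ge3$, and we use Example \ref{ex:K4} for $d=(2-1)+(d-1)$. In each case, Proposition \ref{pr:ring} shows that $D$ is not an MG-set.

Conversely, suppose that $(*)$ holds and that $D+D$ contains no two consecutive integers. Let $G$ be bipartite with $D(G)\subseteq D$. Suppose that a vertex outside a chordless cycle of length $2d$ has exactly $n\ge2$ neighbors on it. With the paths between consecutive neighbors, this vertex forms chordless cycles of lengths $2d_1,\ldots,2d_n$, where $d=\sum(d_i-1)$. This contradicts $(*)$, so $G$ is propeller-free. In \eqref{eq:four}, the sum of the last two lengths exceeds the sum of the first two by $2$. A link would thus give two consecutive integers in $D+D$. So there are no links, and Theorem \ref{thm:structure} applies.
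\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
(a) Let $D=\{a,b\}$. If $b=n(a-1)$, then $n\ge2$ and $(*)$ fails. Suppose that $a-1$ does not divide $b$, so that $a\ge3$. An equality $d=\sum(d_i-1)$ with at least two terms and $d,d_i\in D$ forces $d>d_i$ for all $i$. Then $d=b$ and all $d_i=a$, which is impossible. So $(*)$ holds. If $b\ge a+2$, then $D+D=\{2a,a+b,2b\}$ has no consecutive elements, and Theorem \ref{thm:arith} applies. If $b=a+1$, then $a-1$ does not divide $2$. Hence $a\ge4$ and $b<\lfloor3a/2\rfloor$, and Theorem \ref{thm:main} applies.

(b) Suppose that all elements of $D$ are congruent to $1$ modulo $q\ge2$. Then the sums in $(*)$ are congruent to $0$ and the elements of $D+D$ are congruent to $2$. So $D$ is an MG-set by Theorem \ref{thm:arith}. If there is no such $q$, then finitely many of the numbers $d-1$ have greatest common divisor $1$. Every large enough integer is a sum of two or more of them. Since $D$ is infinite, $(*)$ fails.
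\end{proof}

\section{Nonbipartite graphs}\label{sec:nonbip}

Lemmas \ref{lm:fiber} and \ref{lm:lead} do not require the graph to be bipartite. We first use them to answer the question of \cite{GMT}.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Let $C$ be a cycle with vertices $w_i$ and edges $f_i=w_iw_{i+1}$, where $i\in\mathbb Z/\ell\mathbb Z$. Let $H$ be obtained by adding, for each $i$, a new path $T_i$ of length $\ell-1$ from $w_i$ to $w_{i+1}$. Let $G$ be the $2$-clique sum of two copies of $H$ along $f_0$. As $G$ is an iterated $2$-clique sum of $\ell$-cycles, all its chordless cycles have length $\ell$.

Suppose that $G$ has a good order, and consider one copy of $H$. The cycle $c_i=(C-f_i)\cup T_i$ is even. Its only chord $f_i$ splits it into two odd cycles, so it is rigid.

\smallskip
\noindent\emph{Claim:} The edge $f_i$ does not lead both $c_{i-1}$ and $c_{i+1}$.

We write the proof for $i=0$; the other cases follow by rotating the indices. Consider the monomials that cover $w_2,\ldots,w_{\ell-1}$ twice, cover $w_0$, $w_1$ and the inner vertices of $T_1$ and $T_{-1}$ once, and cover nothing else. Such a monomial uses alternate edges of $T_1$. Since $|T_1|$ is even, these edges cover exactly one end of $T_1$. The same holds for $T_{-1}$.

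Let $n_j$ be the exponent of $f_j$. The vertex $w_1$ is covered by $f_1$, by $f_0$, or by an edge of $T_1$. Counting at $w_2$ gives $n_2=0$, $1$ or $2$, respectively. Symmetrically, $w_0$ is covered by $f_{-1}$, by $f_0$, or by an edge of $T_{-1}$, and then $n_{\ell-2}=0$, $1$ or $2$. Consecutive terms of $n_2,\ldots,n_{\ell-2}$ add up to $2$, and their number $\ell-3$ is even. So $n_2+n_{\ell-2}=2$.

Hence the fiber has exactly three monomials $m_0,m_1,m_2$, given by $n_2=1,2,0$, and only $m_0$ contains $f_0$. The monomial $m_1$ is obtained from $m_0$ by switching along $c_1$, and shares with it the edges in $T_{-1}$. The monomial $m_2$ is obtained by switching along $c_{-1}$, and shares with $m_0$ the edges in $T_1$. Finally, $m_1$ and $m_2$ are coprime. If $f_0$ led both cycles, $m_0$ would be the largest monomial, contrary to Lemma \ref{lm:fiber}. This proves the claim.

\smallskip
Since $|T_i|$ is even, the edges $f_{i-1}$ and $f_{i+1}$ lie in different perfect matchings of $c_i$. Assign to $c_i$ the one that leads it. By the claim, this map from the $\ell$ cycles to the $\ell$ edges of $C$ is injective, and hence surjective. So $f_0$ leads $c_1$ or $c_{-1}$. This holds in both copies of $H$, which contradicts Lemma \ref{lm:lead}.
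\end{proof}

Bipartiteness cannot be dropped from Theorem \ref{thm:main}, even for large $a$ and $b=a+1$. The next example subdivides the rim of the wheel in \cite[Example 2.1]{OH2}.

\begin{example}\label{ex:oddwheel}
Let $a\ge4$ be even. Divide a cycle, the rim, into five paths of length $a-1$ with ends $w_i$, where $i\in\mathbb Z/5\mathbb Z$. Let $G$ be obtained by joining each $w_i$ to a new vertex $v$. Let $c_i$ be the rigid cycle of length $2a$ that runs from $v$ to $w_{i-1}$, along the rim through $w_i$ to $w_{i+1}$, and back to $v$.

The graph $G$ has no two disjoint odd cycles. By \cite[Lemmas 3.1 and 3.2]{OH2}, $I_G$ is then generated by the binomials of even cycles and of pairs of odd cycles with exactly one common vertex. Here the latter have degree $a+1$. An even cycle other than the $c_i$ is split by a chord into some $c_{i-1}$ and $c_{i+1}$, so its binomial is redundant. Thus $D(G)\subseteq\{a,a+1\}$.

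Suppose that $G$ has a good order. Each $c_i$ is led by exactly one of $vw_{i-1}$ and $vw_{i+1}$. By Lemma \ref{lm:lead}, $vw_i$ does not lead both $c_{i-1}$ and $c_{i+1}$. So, up to a reflection, $vw_{i-1}$ leads $c_i$ for every $i$. As $a-1$ is odd, each edge of $G$ then occurs in exactly one initial term and exactly one non-initial term of the five binomials $B_{c_i}$. The product of the initial terms equals the product of the other terms, which is impossible. So $G$ is not an MG-graph.
\end{example}

\section{Conclusion}\label{sec:conclusion}

We have determined which intervals, which two-element sets and which infinite sets of degrees force a bipartite graph to be an MG-graph. Theorem \ref{thm:arith} also decides every set $D$ for which $D+D$ has no two consecutive elements, for instance every set of even degrees. Together with \cite{GMT}, Theorem \ref{thm:odd} shows that a common length $\ell$ of all chordless cycles forces the MG-property if and only if $\ell$ is even.

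We have not classified all finite MG-sets. Condition $(*)$ alone is not enough: the set $\{5,6,7\}$ satisfies it and is not an MG-set, by Theorem \ref{thm:main}. The problem of characterizing the bipartite MG-graphs themselves, raised in \cite{GMT}, also remains open. Finally, for nonbipartite graphs the single degree $2$ does not force the MG-property \cite{OH2}, and Example \ref{ex:oddwheel} does the same for two consecutive degrees $a,a+1$ with $a\ge4$ even. We do not know whether a single degree $a\ge3$ forces it.

\end{document}
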